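\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\def\CCC{\mathbb{C}}
\def\QQQ{\mathbb{Q}}
\def\KKK{\mathbb{K}}
\def\LLL{\mathbb{L}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\def\fP{\mathfrak{P}}
\def\lin{\mathrm{lin}}
\def\sym{\mathrm{sym}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\init}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
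\newtheorem{ques}[theorem]{Question}

\begin{document}

\title[Characteristic varieties are integrable]{Characteristic varieties of nonlinear differential equations are integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the characteristic variety of a nonlinear analytic or algebraic system of partial differential equations is integrable at every point outside the zero section, answering a question of Malgrange (2000). The proof turns the coefficients of the linearized system into parameters, and extends Gabber's theorem to all differential rings containing $\QQQ$, Noetherian or not. We also show that integrability survives restriction to any solution, however singular.
\end{abstract}

\maketitle

\section{Introduction}
Let $\II$ be a system of partial differential equations for functions $u^1,\ldots,u^m$ of $x_1,\ldots,x_n$, holomorphic in $(x,u)$ and polynomial in the derivatives $u^j_\alpha$. We take $\II$ to contain its own consequences, that is, to be a differential ideal. An equation $F$ of order at most $k$ has a \emph{symbol}
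$$\sigma_k(F)=\Big(\sum_{|\alpha|=k}\frac{\partial F}{\partial u^j_\alpha}\,\xi^\alpha\Big)_{1\leq j\leq m}.$$
The \emph{characteristic variety} $V$ consists of the pairs $(y,\xi)$, with $y$ a formal solution and $\xi\in\CCC^n$, at which the symbols of the equations fail to span $\CCC^m$. If one first linearizes the equations along the space of formal solutions and then takes principal symbols, one obtains a second variety $V^\lin\subseteq V$. Such a variety is \emph{integrable}, or involutive, if whenever $p$ and $q$ vanish on it, so does
\begin{equation}\label{eq:bracket}
\{p,q\}=\sum_{i=1}^n\Big(\frac{\partial p}{\partial \xi_i}\,\delta_i q-\delta_i p\,\frac{\partial q}{\partial \xi_i}\Big).
\end{equation}
Here $\delta_i$ is the total derivative with respect to $x_i$.

Integrability is one of the basic structural properties of overdetermined systems. It provides bicharacteristics and characteristic hypersurfaces, and for linear systems it implies Bernstein's inequality. The main earlier results are these:
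\begin{enumerate}
\item Cartan found the property for certain systems in involution; see \cite[Chapter V]{BCG}. Guillemin, Quillen and Sternberg \cite{GQS} proved it for linear systems under nondegeneracy assumptions.

\item Sato, Kawai and Kashiwara \cite{SKK} proved it for all linear analytic systems. Other proofs are due to Malgrange \cite{MalB} and to Kashiwara and Schapira \cite{KS}.

\item Gabber \cite{Gabber} proved it for finitely generated modules over any filtered $\QQQ$-algebra whose graded ring is commutative and \emph{Noetherian}. See \cite{VdB} for a later extension.

\item Kashiwara and Monteiro Fernandes \cite{KMF} proved it for microcharacteristic varieties, which are limits of integrable varieties in finite dimensional families.

\item Malgrange \cite{Mal,MalR} took up general nonlinear analytic systems. He showed that both characteristic varieties are intrinsic outside the zero section, that they agree generically, and that integrability holds \emph{generically}. He left open whether it holds at the remaining points.
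\end{enumerate}

To our knowledge, Malgrange's generic theorem has remained the best result for general nonlinear systems. The points it omits are those where the system degenerates, such as the jets of singular solutions, and whole components of $V$ can lie over them. The purpose of this article is to treat all points.

\subsection{Our approach and results}
Let $R$ be the ring of functions on the space of formal solutions. The linearized system is a finitely generated module over the ring of differential operators with coefficients in $R$. Two things prevent an appeal to the linear theory:
\begin{enumerate}
\item The ring $R$ need not be Noetherian, even when it is a domain and even after localization at a prime. Gabber's proof takes a trace on a module of finite length, and no such module is at hand.
\item One cannot argue one solution at a time. The part of $V^\lin$ lying over a solution can be strictly larger than the characteristic variety of the linearization at that solution.
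\end{enumerate}

Our method resembles an idea of DeVilbiss and Freitag \cite{DF}, who used it to prove the strong minimality of generic equations. They replace a coefficient of a nonlinear equation by a new variable and pass to the differential tangent space of the resulting family, where the problem becomes linear algebra. We perform two similar operations in the opposite order, and on all coefficients at once. After linearizing, we replace every coefficient $r$ by a series
$$\sum_\alpha r_\alpha\,\frac{(tX)^\alpha}{\alpha!},$$
in which the $r_\alpha$ are new parameters, subject only to the algebraic relations that hold among the derivatives of the original coefficients. Unlike $r$, these parameters commute with all operators. We may therefore divide them by one another until they generate a valuation ring, and over a valuation ring a trace can be taken. No theorem of \cite{DF} is needed for this.

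Our main result is the following.

\begin{theorem}\label{thm:main}
For every analytic or algebraic system of partial differential equations, reduced or not, $V^\lin$ is integrable. Outside the zero section $V$ coincides with $V^\lin$, and so $V$ is integrable there.
\end{theorem}

This answers the question of \cite{Mal}. The zero section has to be excluded from the last assertion, as Example \ref{ex:zero} shows.

Theorem \ref{thm:main} comes from a statement with no finiteness assumption on the coefficients, which takes care of (1). A \emph{differential ring} is a commutative $\QQQ$-algebra $R$ with commuting derivations $\delta_1,\ldots,\delta_n$. An ideal of $R[\xi_1,\ldots,\xi_n]$ is \emph{integrable} if its radical is closed under the bracket \eqref{eq:bracket}.

\begin{theorem}\label{thm:linear}
Let $R$ be any differential ring. The characteristic ideal of every finitely generated module over $R[\delta_1,\ldots,\delta_n]$ is integrable.
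\end{theorem}

For instance, $R$ may be a ring of differential polynomials or a ring of $C^\infty$ functions. Because of (2), it is a separate problem to understand the part of the characteristic variety over a given solution. The next theorem does this.

\begin{theorem}\label{thm:base}
Let $R\to R'$ be any homomorphism of differential rings. If $J\subseteq R[\xi]$ is integrable, then so is $JR'[\xi]$.
\end{theorem}

\begin{cor}\label{cor:solution}
Let $u$ be any holomorphic solution of an analytic system on an open set $U\subseteq\CCC^n$. Then
$$V^\lin_u=\{(x,\xi):(j^\infty_xu,\xi)\in V^\lin\}$$
is a coisotropic analytic subset of $T^*U$. In particular, all of its irreducible components have dimension at least $n$.
\end{cor}

Several of our tools are adaptations of known ones. The substitution of Taylor series into a Weyl algebra is familiar from formal geometry and deformation quantization \cite{Fedosov}. Lemma \ref{lem:valuation} is a module version of Chevalley's argument for the existence of valuations. The computation which ends Lemma \ref{lem:trace} is Gabber's \cite{Gabber}, in the triangular form often credited to Knop. The finite dimensional prototype of Theorem \ref{thm:base} is found in \cite{KMF}.

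\subsection{Organization}
Section \ref{sec:notation} fixes definitions and records three standard facts. Section \ref{sec:criterion} proves a criterion for modules over Weyl algebras with arbitrary central parameters. In Section \ref{sec:main} we work out an example and then deduce Theorems \ref{thm:linear} and \ref{thm:main}. Section \ref{sec:solutions} proves Theorem \ref{thm:base} and its consequences, and ends with a question.

\section{Notation}\label{sec:notation}
All rings contain $\QQQ$, and modules are left modules unless we say otherwise. The residue field of a prime $\fp$ is written $\kappa(\fp)$.

Let $R$ be a differential ring. We write $D_R=R[\delta_1,\ldots,\delta_n]$ for the ring of linear differential operators, filtered by order, and $S=R[\xi]=\gr D_R$. The derivations $\delta_i$ act on $S$ through the coefficients. If $N$ is a $D_R$-module with generators $e_1,\ldots,e_m$, let $N_k$ be the set of sums $\sum P_je_j$ with all $P_j$ of order at most $k$. The \emph{characteristic ideal} of $N$ is
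$$J(N)=\Ann_S\gr N,\qquad \gr N=\bigoplus_k N_k/N_{k-1}.$$
Its radical does not depend on the generators.

An ideal $J\subseteq S$ is integrable if and only if every prime $\fp$ minimal over $J$ is closed under the bracket. One direction is clear. For the other, given $p,q\in\fp$ there is $s\notin\fp$ with $sp,sq\in\sqrt J$, and $\{sp,sq\}\equiv s^2\{p,q\}$ modulo $\fp$.

Let $Z\subseteq\CCC^n\times\CCC^m$ be open, with coordinates $(x,u)$. Put $\mathcal A_k=\OO_Z[u^j_\alpha:1\leq|\alpha|\leq k]$ and $\mathcal A=\bigcup_k\mathcal A_k$. An \emph{analytic system} is a sheaf of ideals $\II\subseteq\mathcal A$, stable under the total derivatives, such that each $\II\cap\mathcal A_k$ is locally finitely generated. Our statements are local on $Z$, so we fix $z\in Z$ and denote the stalks at $z$ by $A_k$, $A$ and $I$. An \emph{algebraic system} is a differential ideal $I$ in the ring $A$ of differential polynomials in $u^1,\ldots,u^m$ over a differential ring. In this case $A_k$ consists of the differential polynomials of order at most $k$.

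In both cases, put $I_k=I\cap A_k$ and $R=A/I$. The \emph{linearization} of $F\in A$ is
$$\widetilde L_F=\Big(\sum_\alpha\frac{\partial F}{\partial u^j_\alpha}\,\delta^\alpha\Big)_{1\leq j\leq m}\in D_A^m,$$
and $L_F$ denotes its image in $D_R^m$. We have $\widetilde L_{\delta_iF}=\delta_i\widetilde L_F$, and $L_{GF}=GL_F$ for $F\in I$. So the $L_F$ with $F\in I$ form a submodule of $D_R^m$. The quotient $\Omega$ is the \emph{linearized system}. It is the module of the linear equations which define the differential tangent bundle. We set
$$J^\lin=J(\Omega),\qquad J^\sym=\Ann_S\Big(S^m\Big/\sum_k\sum_{F\in I_k}S\,\sigma_k(F)\Big).$$
The module $\gr\Omega$ is the quotient of $S^m$ by the principal symbols of the $L_F$ with $F\in I$. Each $\sigma_k(F)$ is either zero in $S^m$ or such a principal symbol, so $J^\sym\subseteq J^\lin$. The ideals $J^\sym$ and $J^\lin$ define $V$ and $V^\lin$. For an algebraic system, integrability of these varieties means integrability of the ideals. Lemma \ref{lem:null} shows that for an analytic system this agrees with the definition in the introduction.

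If $\KKK$ is a complete non-archimedean field, then $\KKK^\circ$ is its valuation ring and $\KKK\langle z\rangle$ is the Tate algebra in a finite tuple of variables $z$, with Gauss norm $\|\cdot\|$.

\begin{fact}[Generic freeness, {\cite[Tag 051T]{Stacks}}]\label{fact:free}
If $G$ is a finitely generated commutative algebra over a domain $C$, not necessarily Noetherian, then $G[1/s]$ is free over $C[1/s]$ for some nonzero $s\in C$.
\end{fact}

\begin{fact}[Noether normalization, {\cite[6.1.2]{BGR}}]\label{fact:noether}
For every proper ideal $\fP$ of $\KKK\langle z\rangle$ there are $y_1,\ldots,y_d\in\KKK\langle z\rangle$ of norm at most $1$ which define a finite injective map from the Tate algebra $\KKK\langle y\rangle$ to $\KKK\langle z\rangle/\fP$.
\end{fact}

\begin{fact}[{\cite[Proposition 6.2.1]{ADH}}]\label{fact:small}
Let $\LLL/\LLL_0$ be an algebraic extension of valued fields of residue characteristic zero. If a derivation of $\LLL_0$ preserves the maximal ideal of the valuation ring, then its extension to $\LLL$ does too.
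\end{fact}

\section{A general criterion for integrability}\label{sec:criterion}
Fix an integer $a\geq1$. Let $\Lambda$ be a commutative ring, let $t\in\Lambda$, and put $\hbar=t^{a+1}$. In a $\Lambda$-algebra, the image of $\Lambda$ is always central. Let $\Lambda[X,Y]_\hbar$ be the $\Lambda$-algebra generated by $X_1,\ldots,X_n,Y_1,\ldots,Y_n$, where $[Y_i,X_i]=\hbar$ and all other pairs of generators commute.

\begin{definition}
A \emph{Weyl algebra over $\Lambda$} is a $\Lambda$-algebra $W$ with a homomorphism $\Lambda[X,Y]_\hbar\to W$ which is bijective modulo every power of $t$.
\end{definition}

This notion is stable under any base change $\Lambda\to\Lambda'$, and $W/\hbar W$ is commutative. For polynomials in $X,Y$ we write $\{f,g\}=\sum_i(\partial_{Y_i}f\,\partial_{X_i}g-\partial_{X_i}f\,\partial_{Y_i}g)$.

The first lemma replaces an arbitrary ring of parameters by a valuation ring. It is here that the parameters must be central.

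\begin{lemma}\label{lem:valuation}
Let $W$ be a $\Lambda$-algebra and $M$ a finitely generated $W$-module on which $t$ is injective. Suppose that $M\neq tM$. Then there are a rank one valuation ring $(\fo,\fm)$, a homomorphism $\Lambda\to\fo$ taking $t$ to a nonzero element of $\fm$, and a quotient $M'$ of the $\fo\otimes_\Lambda W$-module $\fo\otimes_\Lambda M$, such that $M'$ is torsion-free over $\fo$ and $M'\neq\fm M'$.
\end{lemma}

\begin{proof}
Consider pairs $(\Sigma,B)$, where $\Sigma\subseteq\Lambda$ is a multiplicative set containing $t$ and $B$ is a $\Lambda$-subalgebra of $\Lambda_\Sigma=\Sigma^{-1}\Lambda$ with $B[1/t]=\Lambda_\Sigma$. Call a pair \emph{admissible} if the submodule $BM$ of $M_\Sigma=\Sigma^{-1}M$ satisfies $BM\neq tBM$. The powers of $t$ and the image of $\Lambda$ form an admissible pair. Write $(\Sigma,B)\leq(\Sigma',B')$ if $\Sigma\subseteq\Sigma'$ and $B$ maps into $B'$. The equality $BM=tBM$ says that each of finitely many generators of $M$ lies in $tBM$. Hence the direct limit of a chain of admissible pairs is admissible. Fix a maximal admissible pair, and put $M_0=BM$.

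We claim that for every $f\in\Lambda_\Sigma$, either $f\in B$, or $f$ is a unit and $f^{-1}\in B$. Suppose that neither holds. Let $\Sigma'$ be generated by $\Sigma$ and a numerator of $f$. By maximality, neither $(\Sigma,B[f])$ nor $(\Sigma',B[1/f])$ is admissible. Apply the second fact to the generators of $M$ and clear denominators. This gives $d\geq1$ such that, in $M_\Sigma$,
$$f^dM_0\subseteq t\sum_{i=0}^df^iM_0\subseteq M_1+tf^dM_0,\qquad\text{where }M_1=\sum_{i=0}^{d-1}f^iM_0.$$
By iteration, $f^dM_0\subseteq M_1+t^cf^dM_0$ for every $c$. Choose $c$ with $t^cf^i\in B$ for all $i\leq d$. Then $f^dM_0\subseteq M_1$, and so $B[f]M=M_1$. Since $(\Sigma,B[f])$ is not admissible, $M_1=tM_1$. Therefore
$$M_0\subseteq M_1=t^{c+1}M_1\subseteq tM_0,$$
a contradiction. This proves the claim.

Let $\fn$ be a maximal ideal of $\Lambda_\Sigma$. By the claim, $\fn\subseteq B$, and $\fo_0=B/\fn$ is a valuation ring of the field $\Lambda_\Sigma/\fn$. Since $\fn=t\fn$, we have $\fn M_\Sigma\subseteq tM_0$. So $M_2=M_0/\fn M_\Sigma$ satisfies $M_2\neq tM_2$, and it is contained in the vector space $M_\Sigma/\fn M_\Sigma$.

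The element $t$ is a nonzero nonunit of $\fo_0$, and $\fo_0[1/t]$ is a field. Thus $\sqrt{t\fo_0}$ is the smallest nonzero prime of $\fo_0$. The localization $\fo$ at this prime has rank one, and $t\fo\subseteq\fo_0$. Let $M'=\fo M_2\subseteq M_\Sigma/\fn M_\Sigma$. If $M'=\fm M'$, then finite generation gives $M'=\varepsilon M'$ for a single $\varepsilon\in\fm$. Some power of $\varepsilon$ is divisible by $t^2$, so $M_2\subseteq M'=t^2M'\subseteq tM_2$. This is impossible.
\end{proof}

The valuation need not be discrete, so we may have $\fm^2=\fm$. We next check that a trace can be taken all the same.

\begin{lemma}\label{lem:trace}
Let $(\fo,\fm)$ be a rank one valuation ring with residue field $k$, and let $0\neq t\in\fm$. Let $W$ be a Weyl algebra over $\fo$, and let $M$ be a finitely generated $W$-module, torsion-free over $\fo$, with $\bar M=M/\fm M\neq0$. Suppose that the images $\bar P,\bar Q\in k[X,Y]$ of $P,Q\in W$ have degree at most one and act nilpotently on $\bar M$. Then $\{\bar P,\bar Q\}=0$.
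\end{lemma}

\begin{proof}
Put $O=\fo/\hbar\fm$. In this ring $\hbar\neq0$ and $\hbar\fm=0$, and every element of the maximal ideal is nilpotent. Since $O\supseteq\QQQ$, Hensel's lemma shows that a maximal subfield of $O$ maps isomorphically onto $k$. We regard $O$ as a $k$-algebra in this way. Writing the $X_i$ to the left of the $Y_i$ identifies $W_0=W/\hbar\fm W$ with $O\otimes_kk[X,Y]$, equipped with the product
\begin{equation}\label{eq:star}
f*g=fg+\hbar\sum_i\partial_{Y_i}\bar f\;\partial_{X_i}\bar g.
\end{equation}
Here a bar denotes reduction modulo $\fm$.

Let $y$ be a maximal subset of the $2n$ variables such that $k[y]\cap\Ann\bar M=0$. Let $z$ be the remaining variables, and put $K=k(y)$. Then $K\otimes_{k[y]}\bar M$ is nonzero. By maximality it is killed by a monic polynomial $g_j\in K[z_j]$ for each $j$, so it has finite dimension $r\geq1$ over $K$.

Formula \eqref{eq:star} makes $W_1=O\otimes_kK[z]$ a ring, containing $W_0$ and $\mathcal K=O\otimes_kK$ as subrings. Let $\Sigma$ be the set of elements of $W_0$ whose reductions are nonzero elements of $k[y]$. They are units in $W_1$, because $\fm W_1$ is a nil ideal. Also $s^3*(f/s)\in W_0$ for $f\in W_0$ and $0\neq s\in k[y]$. Hence $W_1$ is the ring of left fractions $\Sigma^{-1}W_0$. Put
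$$M_1=\Sigma^{-1}(M/\hbar\fm M),\qquad\text{so that}\qquad M_1/\fm M_1=K\otimes_{k[y]}\bar M.$$
We will use the following property of $M_1$:
\begin{equation}\label{eq:flat}
\text{if }0\neq c\in O,\ v\in M_1\text{ and }cv=0,\text{ then }v\in\fm M_1.
\end{equation}
It holds in $M/\hbar\fm M$, since $c$ divides $\hbar$ and $M$ is torsion-free, and it passes to the module of fractions.

The operators $\bar P$ and $\bar Q$ on $M_1/\fm M_1$ are $K$-linear and nilpotent, and they commute. Choose a basis in which both are strictly upper triangular, and lift it to $e_1,\ldots,e_r\in M_1$. We claim that these elements form a basis of $M_1$ over $\mathcal K$.

Since $M_1$ is finitely generated over $W_1$, there is a single $c\in\fm$, dividing $\hbar$, such that $g_jM_1\subseteq cM_1$ for all $j$. So $M_1/cM_1$ is finitely generated over the commutative local ring $\mathcal K/c\mathcal K$, whose residue field is $K$. Nakayama's lemma gives $M_1=\sum\mathcal Ke_i+cM_1$. As $c$ is nilpotent in $O$, the $e_i$ span $M_1$. Next, since $\fo$ is a valuation ring, a nontrivial relation among the $e_i$ can be written $c'\sum f_ie_i=0$, where $0\neq c'\in O$, $f_i\in\mathcal K$, and some $\bar f_i\neq0$. By \eqref{eq:flat} this gives $\sum\bar f_i\bar e_i=0$, which is absurd. The claim follows.

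Write $Pe_i=\sum_jF_{ij}e_j$ and $Qe_i=\sum_jG_{ij}e_j$, with $F$ and $G$ matrices over $\mathcal K$. For $f\in\mathcal K$ we have $[P,f]=\hbar\{\bar P,\bar f\}$, which lies in $\mathcal K$ because $\bar P$ has degree at most one. The same holds for $Q$. Computing $[P,Q]e_i$ in our basis gives the matrix identity
\begin{align*}
\hbar\{\bar P,\bar Q\}\cdot 1&=\hbar\{\bar P,\bar G\}-\hbar\{\bar Q,\bar F\}+G*F-F*G\\
&=GF-FG+\hbar\Big(\{\bar P,\bar G\}-\{\bar Q,\bar F\}+\sum_i\big(\partial_{Y_i}\bar G\,\partial_{X_i}\bar F-\partial_{Y_i}\bar F\,\partial_{X_i}\bar G\big)\Big).
\end{align*}
Brackets and derivatives are taken entry by entry, and $GF-FG$ is computed with the commutative product of $O\otimes_kK$. This commutator has trace zero. The matrix in large parentheses is strictly triangular, since $\bar F$ and $\bar G$ are. Thus $r\hbar\{\bar P,\bar Q\}=0$ in $O\otimes_kK$, and so $\{\bar P,\bar Q\}=0$.
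\end{proof}

Together the two lemmas give our criterion.

\begin{theorem}\label{thm:criterion}
Let $W$ be a Weyl algebra over any commutative ring $\Lambda$, and let $M$ be a finitely generated $W$-module on which $t$ is injective. Let $p,q\in W$ satisfy
$$p\equiv p_0+t\ell_p,\qquad q\equiv q_0+t\ell_q\pmod{t^2W},$$
where $p_0,q_0\in\Lambda$ and $\ell_p,\ell_q$ are linear forms in $X,Y$ over $\Lambda$. Suppose that $p^aM\subseteq\hbar M$, that $q^aM\subseteq\hbar M$, and that $\{\ell_p,\ell_q\}$ is a unit of $\Lambda$. Then $M=tM$.
\end{theorem}

\begin{proof}
Suppose not. The assumptions on $p$ and $q$ pass to the module given by Lemma \ref{lem:valuation}. So we may assume that $\Lambda=\fo$ is a rank one valuation ring, that $0\neq t\in\fm$, and that $M$ is torsion-free with $M\neq\fm M$.

If $t$ does not divide $p_0$, then $t=cp_0$ with $c\in\fm$, and $p=p_0(1+cf)$ for some $f\in W$. Cancelling $p_0^a$ from $p^aM\subseteq t^{a+1}M$ gives $(1+cf)^aM\subseteq\fm M$, and hence $M=\fm M$. So $t$ divides $p_0$, and $p=tP$, where $\bar P$ is the sum of a constant and $\bar\ell_p$. Cancelling $t^a$ gives $P^aM\subseteq tM$. In the same way $q=tQ$ with $Q^aM\subseteq tM$. But $\{\bar P,\bar Q\}=\{\bar\ell_p,\bar\ell_q\}\neq0$, contrary to Lemma \ref{lem:trace}.
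\end{proof}

\section{Integrability of characteristic varieties}\label{sec:main}
\subsection{A first example}
Both difficulties named in the introduction already occur for the ordinary algebraic system over $\CCC$ generated by
$$v'=0,\qquad vu'+u=0.$$
Here $u^{(k)}=-vu^{(k+1)}$ in $R$, so $R$ is the increasing union of the polynomial rings $\CCC[v,u^{(k)}]$. It is a domain, and $vR$ is the maximal ideal of the zero solution. The nonzero element $u$ is divisible by every power of $v$. Hence the local ring of $R$ at the zero solution is not Noetherian.

The symbols of the two equations show that there is no nonzero characteristic covector where $v\neq0$. Now let $F\in I_k$. Then $F$ vanishes identically after the substitutions $v'=v''=\cdots=0$ and $u^{(i)}=(-v)^{k-i}u^{(k)}$. Differentiating this identity with respect to $u^{(k)}$ shows that $\partial F/\partial u^{(k)}$ lies in $vR$. So over the zero solution every covector belongs to $V$, and every nonzero covector belongs to $V^\lin$ by Proposition \ref{prop:compare} below.

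A generic theorem says nothing about this component. Nor is it detected by the linearization at the zero solution, which is $\dot v'=0$, $\dot u=0$ and has no nonzero characteristic covector.

\subsection{Linear systems over differential rings}
We now turn the coefficients into parameters.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $N$ be a $D_R$-module with generators $e_1,\ldots,e_m$. Let $p,q\in S$ and $a\geq1$ satisfy $p^a,q^a\in J(N)$. Put $b=\{p,q\}$ and $B=S[1/b]$. Since $\gr N$ is finitely generated, it suffices to show that $B\otimes_S\gr N=0$.

Let $t$ be a central indeterminate, and put $h=t^{a+3}$. Let $E$ be the subring of $D_R[t]$ generated by $R$, $t$ and the elements $\zeta_i=h\delta_i$. It is obtained from $R[t]$ by adjoining commuting elements $\zeta_i$, which commute with $t$ and satisfy $[\zeta_i,r]=h\,\delta_i(r)$ for $r\in R$. We have $E/tE=S$. The $E$-module
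$$\widetilde N=\sum_jEe_j=\bigoplus_{i\geq0}N_{\lfloor i/(a+3)\rfloor}\,t^i\subseteq N[t]$$
fits in an exact sequence
\begin{equation}\label{eq:rees}
0\longrightarrow\widetilde N\overset{t}{\longrightarrow}\widetilde N\longrightarrow\gr N\longrightarrow0.
\end{equation}
If $p=\sum p_\beta\xi^\beta$, put $\tilde p=\sum p_\beta\zeta^\beta\in E$, and define $\tilde q$ likewise. The element $\tilde p^{\,a}e_j$ lies in $\bigoplus_kN_kh^k$ and has zero image in $\gr N$. Therefore
\begin{equation}\label{eq:nil}
\tilde p^{\,a}e_j\in h\widetilde N,\qquad\text{and similarly}\qquad\tilde q^{\,a}e_j\in h\widetilde N.
\end{equation}

Now forget the derivations of $B$ and use it as a ring of parameters. Let $\Lambda=B[t]$ and $\hbar=t^{a+1}$, and let $W$ be the $t$-adic completion of $\Lambda[X,Y]_\hbar$. As a $\Lambda$-module, $W=B[X,Y][[t]]$. Define $\iota:E\to W$ by
$$\iota(t)=t,\qquad\iota(r)=\sum_\alpha\delta^\alpha(r)\,\frac{(tX)^\alpha}{\alpha!}\quad(r\in R),\qquad\iota(\zeta_i)=\xi_i+tY_i.$$
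On the right, $\delta^\alpha(r)$ and $\xi_i$ are elements of $B$, and so are central. The map $\iota$ is multiplicative on $R$ by the Leibniz rule, and
$$[\iota(\zeta_i),\iota(r)]=t\hbar\,\partial_{X_i}\iota(r)=t^2\hbar\,\iota(\delta_ir)=h\,\iota(\delta_ir).$$
So $\iota$ is a ring homomorphism. Modulo $t$ it is the natural map $S\to B[X,Y]$, which is flat.

Let $M=W\otimes_E\widetilde N$. It is a finitely generated $W$-module, and
$$M/tM=B[X,Y]\otimes_S\gr N.$$
The central element $t$ is injective on $E$ and on $W$. Hence a free resolution of the right $E$-module $W$ reduces modulo $t$ to a free resolution of $W/tW$ over $S$. It follows that
$$\Tor_1^E(W,\gr N)=\Tor_1^S(B[X,Y],\gr N)=0.$$
By \eqref{eq:rees}, $t$ is injective on $M$.

Since $W/\hbar W$ is commutative, \eqref{eq:nil} shows that $\iota(\tilde p)^a$ and $\iota(\tilde q)^a$ kill $M/\hbar M$. Finally,
$$\iota(\tilde p)\equiv p+t\ell_p\pmod{t^2W},\qquad\ell_p=\sum_i\Big(\delta_i(p)\,X_i+\frac{\partial p}{\partial\xi_i}\,Y_i\Big),$$
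and similarly for $q$. The bracket $\{\ell_p,\ell_q\}$ equals $b$, which is a unit of $\Lambda$. Theorem \ref{thm:criterion} gives $M=tM$, and so $B\otimes_S\gr N=0$.
\end{proof}

\subsection{Nonlinear systems}
We return to an analytic or algebraic system, with the notation of Section \ref{sec:notation}. The order of $L_F$ can be smaller than that of $F$, and this is why $V$ and $V^\lin$ may differ. After enough differentiations the discrepancy can be subtracted off.

\begin{prop}\label{prop:compare}
For each $i$, the ideals $J^\sym$ and $J^\lin$ generate the same ideal of $S[1/\xi_i]$.
\end{prop}

\begin{proof}
Let $F\in I_k$, and suppose that $L_F$ is nonzero, of order $r\leq k$ and with principal symbol $\sigma$. Fix $d>2k-2r$. We will find $G'\in I_{r+d}$ with $\sigma_{r+d}(G')=\xi_i^d\sigma$. This shows that the two modules defining $J^\sym$ and $J^\lin$ become equal when $\xi_i$ is inverted. As they are finitely generated, the proposition follows.

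Let $G=\delta_i^dF$ and $c^j_\gamma=\partial G/\partial u^j_\gamma$. The $c^j_\gamma$ are the coefficients of $\widetilde L_G=\delta_i^d\widetilde L_F$. By the Leibniz rule, $c^j_\gamma$ is a linear combination of derivatives of order at most $k+d-|\gamma|$ of elements of $A_k$. Hence
$$c^j_\gamma\in A_{2k-r}\subseteq A_{r+d-1}\qquad\text{whenever }|\gamma|\geq r+d.$$
Moreover $c^j_\gamma\in I$ for $|\gamma|>r+d$, because $L_G$ has order $r+d$. So
$$G'=G-\sum_j\sum_{|\gamma|>r+d}c^j_\gamma\,u^j_\gamma$$
belongs to $I$. Its derivative with respect to $u^j_\gamma$ is zero for $|\gamma|>r+d$, and is $c^j_\gamma$ for $|\gamma|=r+d$. Thus $G'\in I_{r+d}$ and $\sigma_{r+d}(G')=\xi_i^d\sigma$.
\end{proof}

In the analytic case we must also pass between ideals and sets of points. The argument is the usual one for the Nullstellensatz in countably many variables.

\begin{lemma}\label{lem:null}
For an analytic system, $g\in S$ vanishes on the part of $V$ above some neighborhood of $z$ if and only if $g\in\sqrt{J^\sym}$. The same holds for $V^\lin$ and $J^\lin$.
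\end{lemma}

\begin{proof}
Let $\Delta\subseteq Z$ be a polydisc centered at $z$ over which a representative of $g$ is defined. The equations $F$ of bounded order and degree form a coherent $\OO_Z$-module. So do those among them for which $L_F$ has order at most a given number. By Cartan's Theorem A, each of these modules is generated over $\Delta$ by countably many sections. Taking these sections and the $m\times m$ minors of the relevant symbols, we get a countable set $\mathcal E\subseteq\OO(\Delta)[u^j_\alpha,\xi]$. Its zero set is the part of our variety above $\Delta$. Its image in $S$ generates the zeroth Fitting ideal of the defining module, which has the same radical as the annihilator. So elements of this radical vanish on the variety above a neighborhood of $z$.

If $g$ is not in the radical, choose a prime $\fP$ of $A[\xi]$ which contains $\mathcal E$ but not $g$. Let $C_0$ be the image of $\OO(\Delta)$ in $\kappa(\fP)$. For $l\geq1$, let $C_l$ be generated over $C_0$ by $1/g$ and the first $l$ of the variables $u^j_\alpha,\xi_i$. By Fact \ref{fact:free}, $C_l$ becomes free over $C_0$ after some nonzero $s_l\in C_0$ is inverted. The prime $\fP\cap\OO_{Z,z}$ defines an irreducible analytic germ. By Baire's theorem, an irreducible representative of this germ contains a point $z'\in\Delta$ at which no $s_l$ vanishes. The fiber of $\bigcup_lC_l$ at $z'$ is then a nonzero $\CCC$-algebra of at most countable dimension, so it has a homomorphism to $\CCC$. This is a zero of $\mathcal E$ at which $g\neq0$. Since $\Delta$ can be arbitrarily small, we are done.
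\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ideal $J^\lin$ is integrable by Theorem \ref{thm:linear}, applied to the $D_R$-module $\Omega$. The bracket extends to $S[1/\xi_i]$, and the Leibniz rule shows that the radical of $J^\lin S[1/\xi_i]$ is closed under it. By Proposition \ref{prop:compare}, this is also the radical of $J^\sym S[1/\xi_i]$. This proves the theorem for algebraic systems. For analytic systems, apply Lemma \ref{lem:null} at each point of $Z$, noting that $g$ vanishes on $V\cap\{\xi_i\neq0\}$ exactly when $\xi_ig$ vanishes on $V$.
\end{proof}

We finish the section by showing that $V$ need not be integrable along the zero section, even for a reduced system.

\begin{example}\label{ex:zero}
Let $n=m=1$, and let $\II$ consist of all equations satisfied by both $u=0$ and $u=x$. At $z=(0,0)$ we have $R=\CCC\{x\}\times\CCC\{x\}$, with $u=(0,x)$ and $u'=(0,1)$. The ideal $I_0$ is generated by $u(u-x)$, whose symbol is a unit times $x$. The equation $u'(u'-1)$ has symbol a unit times $\xi$. So $J^\sym=(x,\xi)$, while $\{\xi,x\}=1$. In this example $V^\lin$ is empty.
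\end{example}

\section{Restriction to solutions}\label{sec:solutions}
If an ideal is closed under the bracket, then so is its extension to $R'[\xi]$. This says little about the radical of the extension, since the square of any ideal is closed under the bracket. To prove Theorem \ref{thm:base}, we express integrability by a condition which makes sense at each prime separately.

Write $\partial_1,\ldots,\partial_{2n}$ for the commuting derivations $\delta_i$ and $\partial/\partial\xi_i$ of $S$, and let $w=(w_1,\ldots,w_{2n})$ be new variables. A ring homomorphism $\varphi:S\to C$ has a Taylor homomorphism
$$T_\varphi:S\to C[[w]],\qquad T_\varphi(g)=\sum_\alpha\varphi(\partial^\alpha g)\,\frac{w^\alpha}{\alpha!}.$$
Let $dg$ be the linear part of $T_\varphi(g)$. We give the linear forms in $w$ the standard symplectic pairing, for which $\{dp,dq\}=\varphi(\{p,q\})$.

Fix an integrable ideal $J\subseteq S$. Let $\JJ_\varphi$ be the ideal generated by $T_\varphi(J)$, and let $\init\JJ_\varphi\subseteq C[w]$ be the ideal spanned by the lowest degree forms of its elements. When $C$ is a field, let $\LL_\varphi$ be the space of linear forms in the radical of $\init\JJ_\varphi$. Both $\init\JJ_\varphi$ and $\LL_\varphi$ commute with field extensions, the latter because the characteristic is zero. For the map $S\to\kappa(\fp)$ we use the subscript $\fp$.

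\begin{definition}
A prime $\fp\supseteq J$ is \emph{good} if $\LL_\fp$ is isotropic.
\end{definition}

Equivalently, the points over $\kappa(\fp)^{\mathrm{alg}}$ of the cone defined by $\init\JJ_\fp$ span a coisotropic subspace. The next three lemmas will show that every prime containing $J$ is good.

\begin{lemma}\label{lem:minimal}
A prime $\fp$ which is minimal over $J$ is good.
\end{lemma}

\begin{proof}
Since $\fp$ is closed under the bracket, the forms $dg$ with $g\in\fp$ span an isotropic space. Let $c\in\kappa(\fp)^{2n}$ be a common zero of these forms. It is enough to show that $\ell(c)=0$ for every nonzero $\ell\in\LL_\fp$.

The derivation $g\mapsto dg(c)$ from $S$ to $\kappa(\fp)$ kills $\fp$, so it induces a derivation $D$ of $\kappa(\fp)$. Let $D$ act on power series through their coefficients. The derivation $\nabla=\sum_jc_j\,\partial/\partial w_j-D$ kills $T_\fp(S)$, and therefore preserves $\JJ_\fp$. Choose $F\in\JJ_\fp$ whose lowest form is a power $\ell^a$. The constant term of $\nabla^aF$ is $a!\,\ell(c)^a$. It vanishes because $\JJ_\fp\subseteq(w)$.
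\end{proof}

\begin{lemma}\label{lem:open}
If $\fp$ is good, then there is $s\notin\fp$ such that every prime $\fr\supseteq\fp$ with $s\notin\fr$ is good.
\end{lemma}

\begin{proof}
Let $\varphi:S\to C=S/\fp$ be the quotient map. Put $G=C[w]/\init\JJ_\varphi$ and $H_j=C[[w]]/(\JJ_\varphi+(w)^j)$. The graded pieces of $G$ fit in exact sequences
$$0\longrightarrow G_j\longrightarrow H_{j+1}\longrightarrow H_j\longrightarrow0.$$
By Fact \ref{fact:free}, after inverting some $s\notin\fp$ all $G_j$ are flat, and hence so are all $H_j$. The sequences then stay exact under base change, and the formation of $H_j$ always commutes with base change. So for $\fr\supseteq\fp$ with $s\notin\fr$ we have
$$\kappa(\fr)[w]/\init\JJ_\fr=G\otimes_C\kappa(\fr).$$

Choose linearly independent points $c_1,\ldots,c_r$ of the cone at $\fp$, over $\kappa(\fp)^{\mathrm{alg}}$, which span a coisotropic subspace. Replacing $s$ by a multiple, we may assume that their coordinates and the inverse of a nonzero $r\times r$ minor are integral over $C[1/s]$. By lying over, the points specialize to $r$ independent points of the cone at $\fr$. These span a coisotropic subspace, since that is a closed condition on the Grassmannian.
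\end{proof}

\begin{lemma}\label{lem:step}
Let $\fp\supseteq J$ be a prime which is not minimal over $J$. If every prime $\fr$ with $J\subseteq\fr\subsetneq\fp$ is good, then $\fp$ is good.
\end{lemma}

\begin{proof}
Choose a prime $\fp_0$ with $J\subseteq\fp_0\subsetneq\fp$, and let $C=(S/\fp_0)_\fp$. This is a local domain with nonzero maximal ideal $\fm_C$ and residue field $\kappa(\fp)$. Suppose that $\fp$ is not good. Lifting from the residue field, we find $a\geq1$, linear forms $\ell_1,\ell_2$ over $C$ with $\{\ell_1,\ell_2\}$ a unit, and series
$$F_i\equiv\ell_i^a+\varepsilon_i\pmod{(w)^{a+1}}\qquad(i=1,2).$$
Here $F_i$ is a $C[w]$-linear combination of Taylor series of elements of $J$, and $\varepsilon_i$ is a polynomial of degree at most $a$ with coefficients in $\fm_C$.

\emph{We first make the Taylor series converge.} Take a valuation ring dominating $C$. Among the coefficients of $\varepsilon_1,\varepsilon_2$ and one further nonzero element of $\fm_C$, let $\varepsilon$ have least value. Localize the valuation ring at the smallest prime containing $\varepsilon$, and divide by the largest prime not containing $\varepsilon$. The result has rank one. So we get a complete algebraically closed non-archimedean field $\KKK$, of residue characteristic zero, and a map $C\to\KKK^\circ$ under which $0<|\varepsilon|<1$. All coefficients of the $\varepsilon_i$ have absolute value at most $|\varepsilon|$. Let $\varphi:S\to\KKK^\circ$ be the composite map. Then $J\subseteq\ker\varphi\subsetneq\fp$.

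Choose $t\in\KKK$ with $t^{a+1}=\varepsilon$, and define
$$\tau:S\to\KKK\langle z_1,\ldots,z_{2n}\rangle,\qquad\tau(g)=T_\varphi(g)(tz).$$
Let $\mathfrak J$ be the ideal generated by $\tau(J)$. It is contained in $(z)$, it contains $F_i(tz)$, and
\begin{equation}\label{eq:close}
\big\|t^{-a}F_i(tz)-\ell_i(z)^a\big\|\leq|t|<1.
\end{equation}
Let $\fP\subseteq(z)$ be a prime minimal over $\mathfrak J$, and put $\LLL=\kappa(\fP)$. Let $\psi:S\to\LLL$ be induced by $\tau$. We have $J\subseteq\ker\psi\subseteq\ker\varphi\subsetneq\fp$, so $\LL_\psi$ is isotropic by assumption.

\emph{Next we show that the conormal space of $\fP$ is isotropic.} Define a homomorphism
$$\Theta:\KKK\langle z\rangle\to\LLL[[w]],\qquad\Theta(g)=\sum_\alpha\big(\partial_z^\alpha g\bmod\fP\big)\,\frac{(w/t)^\alpha}{\alpha!}.$$
Then $\Theta\circ\tau=T_\psi$, so $\Theta(\mathfrak J)\subseteq\JJ_\psi$. For $g\in\fP$, put $\lambda_g=\sum_j(\partial g/\partial z_j\bmod\fP)\,w_j$. By minimality of $\fP$, there are $f\notin\fP$ and $e\geq1$ with $fg^e\in\mathfrak J$. If $\lambda_g\neq0$, then the lowest form of $\Theta(fg^e)$ is a nonzero multiple of $\lambda_g^e$. Hence $\lambda_g\in\LL_\psi$. Let $\Pi\subseteq\LLL^{2n}$ be the common zero set of the $\lambda_g$. We have shown that the linear forms vanishing on $\Pi$ form an isotropic space.

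\emph{Finally we show that $\ell_1$ and $\ell_2$ are small on $\Pi$.} Choose $y_1,\ldots,y_d$ as in Fact \ref{fact:noether}, and extend the Gauss norm of $\KKK\langle y\rangle$ to an absolute value on $\LLL$, with valuation ring $\LLL^\circ$. Since $\KKK\langle z\rangle/\fP$ is finite over $\KKK\langle y\rangle$, the open mapping theorem bounds $|g|$ by a constant times $\|g\|$ for $g\in\KKK\langle z\rangle$. Applying this to powers of $g$ gives $|g|\leq\|g\|$. By \eqref{eq:close}, we get $|\ell_i(z)|<1$ in $\LLL$. The derivations $\partial/\partial y_l$ do not increase the Gauss norm on the fraction field of $\KKK\langle y\rangle$. So by Fact \ref{fact:small}, their extensions to $\LLL$ satisfy
$$\Big|\frac{\partial\,\ell_i(z)}{\partial y_l}\Big|<1.$$

Let $c\in\Pi^\circ=\Pi\cap(\LLL^\circ)^{2n}$. The derivation $\sum_jc_j\,\partial/\partial z_j$ from $\KKK\langle z\rangle$ to $\LLL$ kills $\fP$, so it induces a derivation $D$ of $\LLL$. By the chain rule, $D=\sum_lD(y_l)\,\partial/\partial y_l$ on $\KKK\langle y\rangle$, and hence on $\LLL$. Since $|D(y_l)|\leq1$, we obtain
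$$|\ell_i(c)|=|D(\ell_i(z))|<1.$$
The module $\Pi^\circ$ is a direct summand of $(\LLL^\circ)^{2n}$. Let $\pi$ be a projection onto it. The forms $\ell_i\circ\pi$ have coefficients of absolute value less than $1$. The forms $\ell_i-\ell_i\circ\pi$ vanish on $\Pi$, so their bracket is zero. Therefore $|\{\ell_1,\ell_2\}|<1$. This is a contradiction, because $\{\ell_1,\ell_2\}$ is a unit of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Call a prime containing $J$ \emph{bad} if it is not good. The intersection of a chain of bad primes is a prime containing $J$, and it is bad by Lemma \ref{lem:open}. So if there were a bad prime, Zorn's lemma would give a minimal one. Lemmas \ref{lem:minimal} and \ref{lem:step} rule this out. Thus every prime containing $J$ is good.

Let $S'=R'[\xi]$, let $\fp'$ be a prime minimal over $JS'$, and let $\psi$ be the composite $S\to S'\to\kappa(\fp')$. Then $\LL_\psi$ is isotropic. The map $S\to S'$ commutes with the $\partial_j$, so the Taylor series at $\fp'$ of any element of $JS'$ lies in $\JJ_\psi$. For $p\in\fp'$ there are $f\notin\fp'$ and $e\geq1$ with $fp^e\in JS'$. Taking lowest forms gives $dp\in\LL_\psi$. Hence for $p,q\in\fp'$, the image $\{dp,dq\}$ of $\{p,q\}$ in $\kappa(\fp')$ is zero. So $\fp'$ is closed under the bracket, and $JS'$ is integrable.
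\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solution}]
Locally on $U$, the set $V^\lin_u$ is cut out by the functions obtained by substituting $u$ into the family $\mathcal E$ from the proof of Lemma \ref{lem:null}. These are holomorphic in $x$ and homogeneous in $\xi$. Increasing sequences of coherent ideals are locally stationary, so finitely many of them suffice. Thus $V^\lin_u$ is a conic analytic set. Its germ along $T^*_xU$ is defined by $J^\lin\OO_{U,x}[\xi]$, where $R\to\OO_{U,x}$ is the differential homomorphism given by $u$. This ideal is integrable for every $x$, by Theorems \ref{thm:linear} and \ref{thm:base}. Hence $V^\lin_u$ is coisotropic.
\end{proof}

The same theorems give a condition under which a linear system at one point controls the systems at nearby points. Some condition is needed: if $v$ is a constant parameter, the module of the equation $vu'+u=0$ has zero fiber at $v=0$ and at no other point.

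\begin{cor}\label{cor:nakayama}
Let $N$ be a finitely generated $D_R$-module, let $\fq$ be a differential prime of $R$, and put $K=\kappa(\fq)$. Let $J_0$ be any subset of $J(N)$. Suppose that no homogeneous prime of $K[\xi]$ other than $(\xi)$ contains the image of $J_0$ and is closed under the bracket. Then $N_\fq$ is finitely generated over $R_\fq$. In particular, if $K\otimes_RN=0$, then $N_\fq=0$.
\end{cor}

\begin{proof}
The primes minimal over $J(N)K[\xi]$ are homogeneous, and they are closed under the bracket by Theorems \ref{thm:linear} and \ref{thm:base}. So $J(N)K[\xi]$ contains all forms of some degree $d$. By Nakayama's lemma, so does $J(N)R_\fq[\xi]$. Then $\gr N_\fq$ vanishes in degrees at least $d$, which gives the first assertion. The second is Nakayama's lemma again.
\end{proof}

Our proof of Theorem \ref{thm:linear} places no restriction on the coefficients, but Lemma \ref{lem:trace} uses that there are only finitely many derivations. We do not know whether this is essential.

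\begin{ques}
Does Theorem \ref{thm:linear} hold for rings with infinitely many commuting derivations?
\end{ques}

\end{document}
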